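\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bary}{\operatorname{bar}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Fixed point property without measurable fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a closed bounded convex subset of a renorming of $c_0$ which has the fixed point property for nonexpansive maps, but not the random fixed point property. This gives a negative answer to a question going back to Xu. We also prove that the answer is positive, over every measurable space, when the fixed point property is hereditary. As applications we characterize the measurable spaces over which the two properties agree and obtain a random fixed point theorem in reflexive spaces.
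\end{abstract}

\maketitle

\section{Introduction}

Kirk \cite{kirk} proved the following basic existence theorem for nonexpansive, that is $1$-Lipschitz, maps.

\begin{theorem}[Kirk]\label{Kirk}
Let $C$ be a nonempty weakly compact convex subset of a Banach space. If $C$ has normal structure, then every nonexpansive map $T:C\to C$ has a fixed point.
\end{theorem}

A nonempty closed bounded convex set satisfying the conclusion of Theorem \ref{Kirk} is said to have the \emph{fixed point property} (FPP). The theory of random equations deals with maps $T_\omega$ depending measurably on a parameter $\omega$, and it requires fixed points which are measurable in $\omega$ as well. Bharucha-Reid \cite[p.~653]{br} asked for theorems of this kind for nonexpansive maps. A set for which a measurable fixed point always exists is said to have the \emph{random fixed point property} (RFPP), see Definition \ref{rfpp}. The following question goes back to the work of Xu \cite{xu1, xu2}, see also \cite{dlx}.

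\begin{problem}\label{pxu}
Let $C$ be a separable closed bounded convex subset of a Banach space. Suppose that $C$ has the FPP. Does $C$ have the RFPP?
\end{problem}

The known positive results need an extra hypothesis of one of two kinds. The first concerns the parameter space. If its $\sigma$-algebra is closed under the Suslin operation, then a general selection theorem applies, see Xu \cite{xu1} and Tan and Yuan \cite{ty}. The second concerns the geometry of the norm. Examples are strict convexity together with reflexivity \cite{xu1} and, for multivalued maps, uniform convexity \cite{xu2} or a bound on the characteristic of noncompact convexity \cite{kp}. The methods of random normed modules \cite{gzwy, mtgx} cover weakly compact sets with normal structure, but they work over a probability space and give a fixed point almost everywhere.

In this paper we answer Problem \ref{pxu} in the negative. We also show that no geometric hypothesis is needed once the FPP passes to subsets.

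\begin{definition}\label{rfpp}
Let $(\Omega,\Sigma)$ be a measurable space and let $C$ be a separable closed bounded convex set. A map $T:\Omega\times C\to C$ is a \emph{nonexpansive random operator} if:
\begin{enumerate}[(i)]
\item $T_\omega=T(\omega,\cdot)$ is nonexpansive for every $\omega\in\Omega$, and
\item $T(\cdot,x)$ is measurable for every $x\in C$.
\end{enumerate}
A \emph{random fixed point} of $T$ is a measurable map $\xi:\Omega\to C$ such that $T_\omega\xi(\omega)=\xi(\omega)$ for every $\omega\in\Omega$. The set $C$ has the \emph{RFPP over $(\Omega,\Sigma)$} if every such $T$ has a random fixed point. It has the \emph{RFPP} if this holds over every measurable space.
\end{definition}

Let $\Delta\subset[0,1]$ be the Cantor set. The main theorem reads as follows.

\begin{theorem}\label{main}
There exist a Banach space $X$ isomorphic to $c_0$, a closed bounded convex set $C\subset X$, and a continuous map $T:\Delta\times C\to C$ such that:
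\begin{enumerate}[(i)]
\item $C$ has the FPP,
\item $T_t$ is nonexpansive for every $t\in\Delta$, and
\item there is no Borel map $\xi:\Delta\to C$ with $T_t\xi(t)=\xi(t)$ for all $t\in\Delta$.
\end{enumerate}
In particular, the FPP does not imply the RFPP.
\end{theorem}

The next theorem shows what any such example has to look like.

\begin{theorem}\label{hered}
Let $C$ be a nonempty separable closed bounded convex set. If every nonempty closed convex subset of $C$ has the FPP, then $C$ has the RFPP.
\end{theorem}

Our construction also identifies the measurable spaces over which Problem \ref{pxu} has a positive answer. Theorem \ref{hered}, combined with a recent preprint \cite{oai}, gives the RFPP for all separable closed bounded convex subsets of reflexive spaces. The set in Theorem \ref{main} is not weakly compact, and we do not settle Problem \ref{pxu} for weakly compact sets whose FPP is not hereditary.

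Theorems \ref{hered} and \ref{main} are proved in Sections \ref{S2} and \ref{S3}, respectively, and the applications are given in Section \ref{S4}. In the hereditary case we show that the distance to the set of fixed points is comparable with the distance to the approximate fixed points, which is measurable. The tool is the classical invariance of sublevel sets of an asymptotic radius.

The counterexample therefore needs a set on which the FPP holds for a nonlocal reason. Sets which have the FPP without being weakly compact were found by Goebel and Kuczumow \cite{gk} in $\ell^1$ and by Gallagher, Lennard, and Popescu \cite{glp} in $c$. We use a norm for which three suitably chosen approximate fixed points force a fourth one, displaced in a prescribed direction. The idea that an intersection of balls can lie outside of the convex hull of their centers goes back to the minimal points of Beauzamy and Maurey \cite{bm}. A related rigidity of nonexpansive maps appears in the recent preprint \cite{c0}, for a norm on $c_0$ in which all closed bounded convex sets have the FPP. By Theorem \ref{hered}, such a norm cannot give a counterexample. Our rigidity theorem yields a family of sets with the FPP, which we glue into a single convex set. The fixed points of a shift on this set encode a closed relation with no Borel selector.

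All Banach spaces are real and $\N=\{1,2,\ldots\}$. We write $\Fix(T)$ for the set of fixed points of $T$. A sequence $(x^n)$ is an \emph{approximate fixed point sequence} if $\|Tx^n-x^n\|\to0$. Suppose that $K$ is closed, bounded, and convex, $T:K\to K$ is nonexpansive, $y\in K$, and $0<s<1$. By the contraction principle there is $w\in K$ such that
\begin{equation}\label{res}
w=(1-s)Tw+sy, \qquad\text{and hence}\qquad \|Tw-w\|\le s\diam K.
\end{equation}
In particular, approximate fixed point sequences always exist.

\section{Hereditary case}\label{S2}

We prove Theorem \ref{hered} in a stronger form, in which only invariant subsets are involved. The hypothesis is Bruck's conditional fixed point property \cite{bruck}.

\begin{theorem}\label{hered2}
Let $C$ be a nonempty separable closed bounded convex set and let $T:\Omega\times C\to C$ be a nonexpansive random operator. Suppose that for every $\omega\in\Omega$, each nonempty closed convex $T_\omega$-invariant subset of $C$ contains a fixed point of $T_\omega$. Then there are random fixed points $\xi_n$, $n\in\N$, such that $\{\xi_n(\omega):n\in\N\}$ is dense in $\Fix(T_\omega)$ for every $\omega\in\Omega$.
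\end{theorem}

For $\omega\in\Omega$ and $x\in C$ define
\[
\rho(\omega,x)=\sup_{n\in\N}\ \inf\{\|x-y\|: y\in C,\ \|T_\omega y-y\|<1/n\}.
\]

\begin{lemma}\label{local}
Under the hypotheses of Theorem \ref{hered2}, the function $\rho(\cdot,x)$ is measurable for every $x\in C$, and
\begin{equation}\label{local1}
\rho(\omega,x)\le \dist(x,\Fix(T_\omega))\le 2\rho(\omega,x).
\end{equation}
\end{lemma}

\begin{proof}
Each infimum is taken over a nonempty relatively open subset of $C$. Thus, it does not change when $y$ is restricted to a fixed countable dense subset of $C$. This gives measurability.

The first inequality in \eqref{local1} is clear. For the second, let $r=\rho(\omega,x)$. Choose an approximate fixed point sequence $(y^n)$ of $T_\omega$ with $\|x-y^n\|\le r+1/n$. The set
\[
\{y\in C:\limsup_{n\to\infty}\|y-y^n\|\le r\}
\]
is closed, convex, and contains $x$. It is invariant, since
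\[
\|T_\omega y-y^n\|\le\|y-y^n\|+\|T_\omega y^n-y^n\|.
\]
Hence, it contains a fixed point $y$, and $\|x-y\|\le 2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hered2}]
Let $C_0$ be a countable dense subset of $C$. We claim that
\begin{equation}\label{local2}
\dist(x,\Fix(T_\omega))=\inf_{y\in C_0}\big(\|x-y\|+2\rho(\omega,y)\big).
\end{equation}
The inequality $\le$ follows from the upper bound in \eqref{local1}. For the converse, let $y\in C_0$ tend to a given fixed point and use the lower bound in \eqref{local1}.

By \eqref{local2}, the function $\omega\mapsto\dist(x,\Fix(T_\omega))$ is measurable for every $x\in C$. We now apply the theorem of Kuratowski, Ryll-Nardzewski, and Castaing \cite[Theorem III.9]{cv}. It states that if $G(\omega)$ are nonempty closed subsets of a complete separable metric space and all functions $\omega\mapsto\dist(x,G(\omega))$ are measurable, then $G$ has a sequence of measurable selectors whose values are dense in $G(\omega)$ for every $\omega$.
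\end{proof}

\section{Nonhereditary case}\label{S3}

Theorem \ref{main} will be deduced from the following result, which turns any closed selection problem into a fixed point problem.

\begin{theorem}\label{code}
Let $F\subset\Delta\times\N^\N$ be a closed set whose projection onto the first coordinate is all of $\Delta$. Then there exist a Banach space $X$ isomorphic to $c_0$, a closed bounded convex set $C\subset X$ with the FPP, a continuous map $T:\Delta\times C\to C$ with every $T_t$ nonexpansive, and a Borel map $\sigma:C\to\N^\N$ such that
\[
T_ty=y\quad\Longrightarrow\quad (t,\sigma(y))\in F.
\]
\end{theorem}

We begin with the norm, which does not depend on $F$. Let $E=c_0\oplus c_0\oplus c_0$. We write its elements as $x=(u,v,z)$ and denote the coordinate functionals by $u_j$, $v_j$, $z_j$. Let
\[
\mathcal G=\{u_j:j\in\N\}\cup\{v_j:j\in\N\}\cup\{0\}\subset E^*.
\]
For $l\in\N$ put
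\[
\theta_l=\frac\pi8\Big(1+\frac1{l+1}\Big),\qquad \alpha_l=\cos\theta_l,\qquad\beta_l=\sin\theta_l.
\]
The angles $\theta_l$ are distinct, they lie in $(\pi/8,3\pi/16]$, and each of them is isolated from the others.

\begin{definition}\label{norm}
For $x\in E$ let
\[
\|x\|=\max\Big\{\sup_{g\in\mathcal G}|g(x)|,\ \ \sup_{l\in\N}\ \sup_{g,g'\in\mathcal G}\big|\alpha_lg(x)-\beta_lg'(x)+z_l(x)\big|\Big\}.
\]
\end{definition}

Taking $g=g'=0$ shows that $\|x\|\ge\|x\|_\infty$, and clearly $\|x\|\le3\|x\|_\infty$. Thus, $\|\cdot\|$ is an equivalent norm on $E$. The linear operator
\begin{equation}\label{shift}
S(u,v,z)=(u,(v_1,v_1,v_2,v_3,\ldots),z)
\end{equation}
is an isometry, because it changes neither $z$ nor the set $\{g(x):g\in\mathcal G\}$.

Next, we place the set $F$ inside $E$. Let $M$ be the closure of $F$ in the compact metrizable space $\Delta\times(\N\cup\{\infty\})^\N$. Since $F$ is closed in $\Delta\times\N^\N$, it consists precisely of those $(t,\sigma)\in M$ for which all $\sigma_i$ are finite. The functions
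\[
\chi_j(t,\sigma)=\sum_{i\in\N:\ \sigma_i\ge j}2^{-i},\qquad j\in\N,
\]
are continuous on $M$ and satisfy $1\ge\chi_1\ge\chi_2\ge\ldots\ge0$. Their limit vanishes exactly on $F$. By monotone convergence, a Borel probability measure $\mu$ on $M$ satisfies
\begin{equation}\label{onF}
\mu(F)=1\quad\Longleftrightarrow\quad\lim_{j\to\infty}\int\chi_j\,d\mu=0.
\end{equation}
Fix a sequence $(\psi_l)_{l\in\N}$ which is dense in the closed unit ball of the space of continuous functions on $M$.

\begin{definition}\label{B}
Let $\mu$ be a probability measure on $M$ with $\mu(F)=1$. Let $v\in c_0$ be a nonincreasing sequence with $v_1\le4$. Define $[\mu,v]=(u,v,z)\in E$ by
\[
u_j=\int\chi_j\,d\mu,\qquad z_l=\frac1l\Big(\int\psi_l\,d\mu-v_1\Big).
\]
Let $B\subset E$ be the set of all vectors $[\mu,v]$.
\end{definition}

The set $B$ is bounded and convex. For $x\in B$, the sequences $(u_j(x))$ and $(v_j(x))$ are nonincreasing with values in $[0,4]$, and $-5/l\le z_l(x)\le1/l$. The vector $x$ determines its measure, which we denote by $\mu_x$.

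\begin{lemma}\label{compact}
Every sequence in $B$ has a coordinatewise convergent subsequence. Suppose that $x^n\in B$ converge coordinatewise to $(u^\infty,v^\infty,z^\infty)$, and let
\begin{equation}\label{delta}
\delta=\max\Big\{\lim_{j\to\infty}u_j^\infty,\ \lim_{j\to\infty}v_j^\infty\Big\}.
\end{equation}
Then:
\begin{enumerate}[(i)]
\item $z_l(x^n)\to z_l^\infty$ uniformly in $l$,
\item the measures $\mu_{x^n}$ converge weak$^*$ to a probability measure $\mu$ on $M$, and $u^\infty_j=\int\chi_j\,d\mu$,
\item if $\delta=0$, then $(x^n)$ converges in norm to $[\mu,v^\infty]\in B$.
\end{enumerate}
In particular, $B$ is closed and $x\mapsto\mu_x$ is weak$^*$ continuous on $B$.
\end{lemma}

\begin{proof}
The first assertion follows from boundedness, and (i) follows from $|z_l|\le5/l$ on $B$. The integrals $\int\psi_l\,d\mu_{x^n}=lz_l(x^n)+v_1(x^n)$ converge for every $l$, which gives (ii).

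Suppose that $\delta=0$. Then $v^\infty\in c_0$, and $\mu(F)=1$ by \eqref{onF}. Hence, the coordinatewise limit is $[\mu,v^\infty]\in B$. Given $\eps>0$, choose $J$ with $u_J^\infty,v_J^\infty<\eps$. By monotonicity, $0\le u_j(x^n),v_j(x^n)<\eps$ for all $j\ge J$ and all large $n$. Together with (i), this gives uniform convergence. Finally, a norm limit belongs to $E$, so it has $\delta=0$.
\end{proof}

The following rigidity theorem is the heart of the construction. It says that a nonexpansive map without fixed points has approximate fixed points as far out as possible in each of the directions $z_k$.

\begin{theorem}\label{rigid}
Let $K\subset B$ be a nonempty closed convex set and let $T:K\to K$ be a nonexpansive map without fixed points. Then for every $k\in\N$,
\[
Z_k:=\lim_{\eps\to0^+}\ \sup\{z_k(x):x\in K,\ \|Tx-x\|\le\eps\}\ =\ \sup_{x\in K}z_k(x).
\]
\end{theorem}

\begin{proof}
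Fix $k$. Choose an approximate fixed point sequence $(x^n)$ in $K$ such that $z_k(x^n)\to Z_k$. We may assume that it converges coordinatewise to some $(u^\infty,v^\infty,z^\infty)$. A norm limit would be a fixed point, so the number $\delta$ in \eqref{delta} is positive by Lemma \ref{compact}. Note that $\delta\le4$.

Suppose, on the contrary, that some $x^*\in K$ satisfies
\[
\gamma:=z_k(x^*)-Z_k>0.
\]
We have $|z_l(x^*)-z_l^\infty|\le6$ for all $l$, and in particular $\gamma\le6$. Define
\[
a=\frac{\alpha_k}2,\qquad c=\frac{\beta_k}2,\qquad b=1-a-c,
\]
\[
\tau=\max\Big\{\cos\frac\pi8,\ \sup_{l\ne k}\cos(\theta_l-\theta_k)\Big\},\qquad\kappa=\frac{(1-\tau)\delta}{24}.
\]
Then $0<c<a<1/2$ and $b>0$. Since $\theta_k$ is isolated, we have $\tau<1$ and $\kappa>0$. For all $l$,
\begin{equation}\label{angles}
\beta_l<\alpha_l\le\tau\qquad\text{and}\qquad\sin(\theta_l+\theta_k)\le\sin\frac{3\pi}8\le\tau.
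\end{equation}
Since $1-\tau<0.08$ and $c>0.19$, we also have
\begin{equation}\label{small}
\kappa<a\qquad\text{and}\qquad4\kappa\le c\delta.
\end{equation}
We will show that $Z_k\ge Z_k+\kappa\gamma$, which is absurd. Let $0<\eps<1$.

\smallskip
{\bf Step 1.} \emph{Three approximate fixed points.} We choose indices $J_0<J_1<J_2$ and terms $y_1,y_2,y_3$ of the sequence $(x^n)$ in the order $J_0,y_1,J_1,y_2,J_2,y_3$. First, let $J_0$ be so large that
\[
u_{J_0}(x^*)\le\eps,\quad v_{J_0}(x^*)\le\eps,\quad u_{J_0}^\infty\le\lim_ju_j^\infty+\eps,\quad v_{J_0}^\infty\le\lim_jv_j^\infty+\eps.
\]
Given $J_{i-1}$, choose $y_i$ so far along the sequence that
\begin{equation}\label{yi}
\|Ty_i-y_i\|\le\eps,\qquad\sup_l|z_l(y_i)-z_l^\infty|\le\eps,
\end{equation}
and
\[
|u_j(y_i)-u_j^\infty|\le\eps,\quad|v_j(y_i)-v_j^\infty|\le\eps\qquad\text{for }j\le J_{i-1}.
\]
For $i=1,2$, then choose $J_i>J_{i-1}$ such that $u_{J_i}(y_i)\le\eps$ and $v_{J_i}(y_i)\le\eps$.

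We claim that for every $g\in\mathcal G$, the quadruple $(g(x^*),g(y_1),g(y_2),g(y_3))$ differs by at most $2\eps$ in each entry from a quadruple of one of the following two types:
\begin{enumerate}[(I)]
\item $(s,r,r,r)$, where $r,s\in[0,4]$,
\item $(0,t_1,t_2,t_3)$, where $0\le t_1\le t_2\le t_3\le\delta$.
\end{enumerate}
Indeed, let $g=u_j$ and $d=\lim_ju_j^\infty\le\delta$. If $j\le J_0$, we get type (I) with $r=u_j^\infty$. If $j>J_0$, monotonicity gives $u_j(x^*)\le\eps$ and $u_j(y_i)\le u_{J_0}(y_i)\le d+2\eps$. Hence, for some $t\in[0,d]$ the quadruple is within $2\eps$ of
\[
\begin{cases}
(0,t,d,d)& J_0<j\le J_1,\\
(0,0,t,d)& J_1<j\le J_2,\\
(0,0,0,t)& j>J_2.
\end{cases}
\]
The case $g=v_j$ is the same, and $g=0$ is trivial. This proves the claim.

Let $(h,h')$ be the pair $(u_{J_1},u_{J_2})$ or $(v_{J_1},v_{J_2})$, according to which limit in \eqref{delta} equals $\delta$. Then, up to $2\eps$ in each entry,
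\begin{equation}\label{hh}
(h(y_1),h(y_2),h(y_3))\approx(0,\delta,\delta),\qquad(h'(y_1),h'(y_2),h'(y_3))\approx(0,0,\delta).
\end{equation}

\smallskip
{\bf Step 2.} \emph{Three balls with a common point.} Let
\[
y=\kappa x^*+(a-\kappa)y_1+by_2+cy_3\in K,
\]
and define the radii
\[
r_1=(1-a)\delta,\qquad r_2=\frac\delta2-\kappa\gamma,\qquad r_3=(1-c)\delta.
\]
We claim that
\begin{equation}\label{balls}
\|y-y_i\|\le r_i+10\eps\qquad\text{for }i=1,2,3.
\end{equation}
Replace the values of each $g\in\mathcal G$ by the ideal quadruple from Step 1, and replace each $z_l(y_i)$ by $z_l^\infty$. This changes $g(y-y_i)$ by at most $4\eps$ and $z_l(y-y_i)$ by at most $2\eps$. Thus, it changes every expression in Definition \ref{norm} by at most $10\eps$. It remains to bound these expressions by $r_i$ for the ideal values.

For these values,
\begin{equation}\label{zz}
|z_l(y-y_i)|=\kappa|z_l(x^*)-z_l^\infty|\le6\kappa,\qquad z_k(y_2-y)=-\kappa\gamma.
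\end{equation}
If $g$ is of type (I), then $|g(y-y_i)|=\kappa|s-r|\le4\kappa$. If $g$ is of type (II), then
\[
\begin{aligned}
g(y-y_1)&=-\kappa t_1+b(t_2-t_1)+c(t_3-t_1),\\
g(y_2-y)&=\kappa t_2+(a-\kappa)(t_2-t_1)-c(t_3-t_2),\\
g(y_3-y)&=\kappa t_3+(a-\kappa)(t_3-t_1)+b(t_3-t_2).
\end{aligned}
\]
By \eqref{small}, in both cases we have
\begin{equation}\label{ranges}
g(y-y_1)\in[-4\kappa,r_1],\qquad g(y_2-y)\in[-c\delta,a\delta],\qquad g(y_3-y)\in[-4\kappa,r_3].
\end{equation}

Let $i=1$ or $i=3$. Since $r_i\ge\delta/2\ge4\kappa$, we have $|g(y-y_i)|\le r_i$. By \eqref{angles}, \eqref{zz}, and \eqref{ranges},
\[
|(\alpha_lg-\beta_lg'+z_l)(y-y_i)|\le\tau r_i+4\kappa+6\kappa\le r_i,
\]
because $10\kappa\le(1-\tau)\delta/2\le(1-\tau)r_i$.

Now let $i=2$. By the choice of $\kappa$,
\[
\frac{\tau\delta}2+6\kappa=\frac\delta2-6\kappa\le r_2.
\]
We have $|g(y_2-y)|\le a\delta\le\tau\delta/2\le r_2$. Moreover, \eqref{ranges} gives
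\[
-\frac\delta2\sin(\theta_l+\theta_k)\le(\alpha_lg-\beta_lg')(y_2-y)\le\frac\delta2\cos(\theta_l-\theta_k).
\]
Hence, $(\alpha_lg-\beta_lg'+z_l)(y_2-y)$ is at least $-\tau\delta/2-6\kappa\ge-r_2$ for all $l$. It is at most $\tau\delta/2+6\kappa\le r_2$ for $l\ne k$. For $l=k$ it is at most $\delta/2-\kappa\gamma=r_2$ by \eqref{zz}. This proves \eqref{balls}.

\smallskip
{\bf Step 3.} \emph{A displaced approximate fixed point.} Let $w\in K$ be given by \eqref{res} with $s=\sqrt\eps$ and the point $y$ from Step 2. By \eqref{yi} and \eqref{balls},
\[
\|w-y_i\|\le(1-s)(\|w-y_i\|+\eps)+s(r_i+10\eps).
\]
Therefore,
\begin{equation}\label{wballs}
\|w-y_i\|\le r_i+\eta\qquad\text{for }i=1,2,3,\qquad\text{where }\eta=11\sqrt\eps.
\end{equation}
The cases $i=1,3$ of \eqref{wballs} together with \eqref{hh} yield
\[
h(w)\le(1-a)\delta+2\eps+\eta,\qquad h'(w)\ge c\delta-2\eps-\eta.
\]
Using \eqref{hh} once more,
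\[
h(y_2-w)\ge a\delta-4\eps-\eta,\qquad-h'(y_2-w)\ge c\delta-4\eps-\eta.
\]
Since $\alpha_ka+\beta_kc=1/2$, the case $i=2$ of \eqref{wballs} gives
\[
\frac\delta2-\kappa\gamma+\eta\ge(\alpha_kh-\beta_kh'+z_k)(y_2-w)\ge\frac\delta2-8\eps-2\eta+z_k(y_2)-z_k(w).
\]
Consequently,
\[
z_k(w)\ge Z_k+\kappa\gamma-9\eps-3\eta,\qquad\text{while}\qquad\|Tw-w\|\le\sqrt\eps\,\diam K.
\]
The number $\kappa\gamma>0$ does not depend on $\eps$. Letting $\eps\to0$ we obtain the desired contradiction.
\end{proof}

We now cut out of $B$ a family of sets with the FPP. Let $|\cdot|$ denote the Euclidean norm on $\R^2$, and let
\[
q(t)=(t,t^2),\qquad Q=\conv\{q(t):t\in\Delta\}.
\]
The set $Q$ is compact and $\diam Q\le2$. For a probability measure $\mu$ on $M$ put
\[
\bary(\mu)=\int q(t)\,d\mu(t,\sigma)\in Q.
\]
For $p\in Q$ define the closed convex set
\begin{equation}\label{slice}
K_p=\{x\in B:|\bary(\mu_x)-p|\le v_1(x)\}.
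\end{equation}

\begin{lemma}\label{slices}
For every $p\in Q$, the set $K_p$ is nonempty and has the FPP.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $p$ is a convex combination of at most three distinct points $q(t_i)$, $t_i\in\Delta$. These points lie on a parabola, so they are affinely independent. For each $i$ choose $\sigma^i$ with $(t_i,\sigma^i)\in F$, and let $Y$ be the finite set of the points $(t_i,\sigma^i)$. There is exactly one probability measure $\mu^*$ on $Y$ with $\bary(\mu^*)=p$. Let $x^*=[\mu^*,0]\in K_p$. Fix a compatible metric on $M$ and let
\[
\psi=-\min\{1,\dist(\cdot,Y)\}.
\]

Suppose that a nonexpansive map $T:K_p\to K_p$ has no fixed point. Given $n\in\N$, choose $k$ such that $\|\psi_k-\psi\|_\infty\le1/n$. Then $kz_k(x^*)\ge-1/n$. By Theorem \ref{rigid} there is $x^n\in K_p$ with $\|Tx^n-x^n\|\le1/n$ and $kz_k(x^n)\ge-2/n$. Thus,
\[
\int\psi\,d\mu_{x^n}-v_1(x^n)\ge-\frac3n.
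\]
Since $\psi\le0$ and $v_1\ge0$, both $\int\psi\,d\mu_{x^n}$ and $v_1(x^n)$ tend to $0$.

Pass to a coordinatewise convergent subsequence. Then $v^\infty=0$, and the limit $\mu$ of the measures $\mu_{x^n}$ is concentrated on $Y\subset F$. By \eqref{onF} and Lemma \ref{compact}, the subsequence converges in norm. Its limit is a fixed point of $T$, which is a contradiction.
\end{proof}

It remains to glue the sets $K_p$ together. Let $D=\diam B$. Define
\[
X=\R^2\oplus E,\qquad\|(p,x)\|=\Big(1+\frac D2\Big)|p|+\|x\|,
\]
and
\[
C=\{(p,x):p\in Q,\ x\in K_p\}.
\]
The space $X$ is isomorphic to $c_0$. The set $C$ is closed and bounded. It is convex, since the constraint in \eqref{slice} is jointly convex in $(p,x)$.

Fix $x_0\in B$ with $v_1(x_0)=4$. For $p\in Q$ and $(p',x)\in C$ let
\[
R_p(p',x)=\big(p,\ (1-\lambda)x+\lambda x_0\big),\qquad\text{where }\lambda=\tfrac12|p-p'|\in[0,1].
\]

\begin{lemma}\label{retract}
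The map $R_p$ is a retraction of $C$ onto $\{p\}\times K_p$. For all $y'=(p',x')$ and $y''=(p'',x'')$ in $C$,
\begin{equation}\label{strict}
\|R_py'-R_py''\|\le\|y'-y''\|-|p'-p''|.
\end{equation}
\end{lemma}

\begin{proof}
Let $(p',x)\in C$ and $\tilde x=(1-\lambda)x+\lambda x_0\in B$. Since $|p-p'|=2\lambda$ and $\diam Q\le2$,
\[
|\bary(\mu_{\tilde x})-p|\le(1-\lambda)(v_1(x)+2\lambda)+2\lambda\le(1-\lambda)v_1(x)+4\lambda=v_1(\tilde x).
\]
Hence, $\tilde x\in K_p$. If $p'=p$, then $\lambda=0$ and $\tilde x=x$.

Let $\lambda',\lambda''$ correspond to $y',y''$. Then $|\lambda'-\lambda''|\le|p'-p''|/2$, and
\[
\|R_py'-R_py''\|=\|(1-\lambda')(x'-x'')+(\lambda''-\lambda')(x''-x_0)\|\le\|x'-x''\|+\frac D2|p'-p''|.
\]
The right-hand side equals $\|y'-y''\|-|p'-p''|$.
\end{proof}

\begin{lemma}\label{fpp}
The set $C$ has the FPP.
\end{lemma}

\begin{proof}
Let $T:C\to C$ be nonexpansive. Choose an approximate fixed point sequence $y^n=(p^n,x^n)$ such that $p^n$ converges to some $p\in Q$. Then $\|R_py^n-y^n\|\to0$. The map $R_pT$ is nonexpansive and takes $\{p\}\times K_p$ into itself. By Lemma \ref{slices} it has a fixed point $y$. Write $Ty=(p',x')$. By \eqref{strict}, as $n\to\infty$,
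\[
\begin{aligned}
\|y-y^n\|&=\|R_pTy-R_py^n\|+o(1)\\
&\le\|Ty-y^n\|-|p'-p^n|+o(1)\\
&\le\|y-y^n\|-|p'-p|+o(1).
\end{aligned}
\]
Thus, $p'=p$. Therefore, $Ty=R_pTy=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{code}]
The isometry $S$ in \eqref{shift} preserves $\mu_x$ and $v_1(x)$, so it maps each $K_p$ into itself. Hence, $\tilde S(p,x)=(p,Sx)$ is a nonexpansive map of $C$ into itself. Define
\[
T_t=\tilde S\circ R_{q(t)},\qquad t\in\Delta.
\]
Each $T_t$ is nonexpansive by Lemma \ref{retract}, and $(t,y)\mapsto T_ty$ is continuous. The set $C$ has the FPP by Lemma \ref{fpp}.

Suppose that $y=(p,x)$ is a fixed point of $T_t$. Then $p=q(t)$, so $R_{q(t)}y=y$ and $Sx=x$. The sequence $(v_j(x))$ is therefore constant. It belongs to $c_0$, so it is zero. By \eqref{slice}, we have $\bary(\mu_x)=(t,t^2)$. In other words, the first coordinate has mean $t$ and variance $0$ with respect to $\mu_x$. Thus,
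\begin{equation}\label{fiber}
\mu_x\big(F\cap(\{t\}\times\N^\N)\big)=1.
\end{equation}

For a finite sequence of natural numbers $n_1,\ldots,n_i$, let $M(n_1,\ldots,n_i)$ be the set of points of $M$ whose second coordinate begins with this sequence. This set is closed and open in $M$, so its $\mu_x$-measure is a continuous function of $x\in B$. For an arbitrary $y=(p,x)\in C$ define $\sigma(y)=(n_1,n_2,\ldots)$ recursively by letting $n_i$ be the least natural number with
\[
\mu_x(M(n_1,\ldots,n_i))>0.
\]
Such a number exists at each step, because $\mu_x(F)=1$. The map $\sigma:C\to\N^\N$ is Borel. If $T_ty=y$, then by \eqref{fiber} every set $M(n_1,\ldots,n_i)$ contains a point of $F$ with first coordinate $t$. Since $F$ is closed, $(t,\sigma(y))\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We recall the classical example of a closed relation without a Borel selector. There are disjoint coanalytic sets $A_1,A_2\subset\Delta$ which cannot be separated by a Borel set, see \cite[Section 35.A]{kech}. The analytic set $\Delta\setminus A_i$ is the projection of a closed set $F_i\subset\Delta\times\N^\N$. Let
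\[
F=\{(t,(i,n_1,n_2,\ldots)):i\in\{1,2\},\ (t,(n_1,n_2,\ldots))\in F_i\}.
\]
This set is closed, and it projects onto $\Delta$ since $A_1\cap A_2=\emptyset$. Let $X$, $C$, $T$, and $\sigma$ be given by Theorem \ref{code}.

Suppose that $\xi:\Delta\to C$ is Borel and $T_t\xi(t)=\xi(t)$ for all $t$. Then $(t,\sigma(\xi(t)))\in F$ for all $t$. The set of those $t$ for which $\sigma(\xi(t))$ begins with $2$ is Borel, contains $A_1$, and is disjoint from $A_2$. This is a contradiction.
\end{proof}

\begin{remark}\label{notwc}
The set $\{(p,x)\in C:v_1(x)=4\}$ is nonempty, closed, and convex. The affine isometry $\tilde S$ maps it into itself and has no fixed point there. Hence, the FPP of $C$ is not hereditary, in agreement with Theorem \ref{hered}. By the Markov--Kakutani theorem, $C$ is not weakly compact.
\end{remark}

\section{Applications}\label{S4}

We give two consequences. The first concerns the parameter space and the second concerns the Banach space.

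\subsection{Measurable spaces over which the FPP implies the RFPP}
Some hypothesis on the $\sigma$-algebra, as in \cite{xu1, ty}, is necessary by Theorem \ref{main}. Theorem \ref{code} determines the exact one.

\begin{theorem}\label{spaces}
For a measurable space $(\Omega,\Sigma)$ the following are equivalent:
\begin{enumerate}[(i)]
\item Every separable closed bounded convex set with the FPP has the RFPP over $(\Omega,\Sigma)$.
\item For every closed set $F\subset\Delta\times\N^\N$ which projects onto $\Delta$ and every measurable map $f:\Omega\to\Delta$, there is a measurable map $\zeta:\Omega\to\N^\N$ such that $(f(\omega),\zeta(\omega))\in F$ for all $\omega\in\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Given $F$ and $f$, let $C$, $T$, and $\sigma$ be as in Theorem \ref{code}. The nonexpansive random operator $(\omega,y)\mapsto T_{f(\omega)}y$ has a random fixed point $\xi$. Then $\zeta=\sigma\circ\xi$ satisfies (ii).

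Assume (ii), and let $C$ be a separable closed bounded convex set with the FPP. We may suppose that $C$ has more than one point. Let $\mathcal N$ be the set of nonexpansive maps $C\to C$ with the topology of pointwise convergence. Restriction to a countable dense subset of $C$ identifies $\mathcal N$ with a closed subset of $C^\N$. Thus, $\mathcal N$ is an uncountable Polish space. The evaluation $\mathcal N\times C\to C$ is continuous, and a nonexpansive random operator is the same thing as a measurable map $\omega\mapsto T_\omega\in\mathcal N$.

Let $t\mapsto U_t$ be a Borel isomorphism of $\Delta$ onto $\mathcal N$, see \cite[Theorem 15.6]{kech}. The set $\{(t,x)\in\Delta\times C:U_tx=x\}$ is Borel and projects onto $\Delta$. Like every nonempty Borel set, it is the range of a continuous map $(\varphi_1,\varphi_2):\N^\N\to\Delta\times C$, see \cite[Theorem 13.7]{kech}. Apply (ii) to the closed set $F=\{(\varphi_1(\sigma),\sigma):\sigma\in\N^\N\}$ and the measurable map $f$ defined by $U_{f(\omega)}=T_\omega$. Then $\varphi_2\circ\zeta$ is a random fixed point of $T$.
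\end{proof}

By the Jankov--von Neumann theorem \cite[Theorem 18.1]{kech}, condition (ii) holds when $\Sigma$ is closed under the Suslin operation. This includes all complete probability spaces. Hence, the obstruction in Theorem \ref{main} cannot be detected by results which allow an exceptional null set.

\subsection{Weak fixed point property and reflexive spaces}
A Banach space has the \emph{weak FPP} if all of its nonempty weakly compact convex subsets have the FPP. For this property of spaces, the random version comes for free.

\begin{corollary}\label{weak}
A Banach space has the weak FPP if and only if all of its nonempty separable weakly compact convex subsets have the RFPP.
\end{corollary}

\begin{proof}
Closed convex subsets of a weakly compact set are weakly compact, so the direct implication follows from Theorem \ref{hered}. Conversely, the RFPP implies the FPP by taking $\Omega$ to be a single point. A nonexpansive self-map of a nonempty closed convex set leaves invariant a nonempty separable closed convex subset. Hence, it is enough to test the weak FPP on separable sets.
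\end{proof}

The preprint \cite[Theorem 1.1]{oai} states that every nonempty closed bounded convex subset of a real reflexive Banach space has the FPP in the given norm. The next corollary is the only place where we rely on it. The corollary removes strict convexity from the result of Xu \cite{xu1} mentioned in the introduction.

\begin{corollary}\label{refl}
Let $C$ be a nonempty separable closed bounded convex subset of a reflexive Banach space, and let $(\Omega,\Sigma)$ be any measurable space. Then every nonexpansive random operator $T:\Omega\times C\to C$ has a sequence of random fixed points whose values are dense in $\Fix(T_\omega)$ for every $\omega\in\Omega$.
\end{corollary}

\begin{proof}
By \cite{oai}, the hypothesis of Theorem \ref{hered2} is satisfied.
\end{proof}

We do not know whether the set in Theorem \ref{main} can be chosen weakly compact. By Theorem \ref{hered}, such a set would have the FPP while containing a weakly compact convex set without the FPP, such as the one found by Alspach \cite{als}. Our proof of Theorem \ref{rigid} depends on the monotone escape of coordinates to infinity, which cannot occur in a weakly compact set. A different source of rigidity would therefore be needed.

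\begin{thebibliography}{99}

\bibitem{als} D. E. Alspach, \emph{A fixed point free nonexpansive map}, Proc. Amer. Math. Soc. \textbf{82} (1981), 423--424.

\bibitem{bm} B. Beauzamy, B. Maurey, \emph{Points minimaux et ensembles optimaux dans les espaces de Banach}, J. Funct. Anal. \textbf{24} (1977), 107--139.

\bibitem{br} A. T. Bharucha-Reid, \emph{Fixed point theorems in probabilistic analysis}, Bull. Amer. Math. Soc. \textbf{82} (1976), 641--657.

\bibitem{bruck} R. E. Bruck, \emph{Properties of fixed-point sets of nonexpansive mappings in Banach spaces}, Trans. Amer. Math. Soc. \textbf{179} (1973), 251--262.

\bibitem{cv} C. Castaing, M. Valadier, \emph{Convex analysis and measurable multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{dlx} T. Dom\'inguez Benavides, G. L\'opez Acedo, H.-K. Xu, \emph{Random fixed points of set-valued operators}, Proc. Amer. Math. Soc. \textbf{124} (1996), 831--838.

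\bibitem{glp} T. Gallagher, C. Lennard, R. Popescu, \emph{Weak compactness is not equivalent to the fixed point property in $c$}, J. Math. Anal. Appl. \textbf{431} (2015), 471--481.

\bibitem{gk} K. Goebel, T. Kuczumow, \emph{Irregular convex sets with fixed-point property for nonexpansive mappings}, Colloq. Math. \textbf{40} (1979), 259--264.

\bibitem{gzwy} T. Guo, E. Zhang, Y. Wang, G. Yuan, \emph{$L^0$-convex compactness and random normal structure in $L^0(\mathcal F,B)$}, arXiv:1904.03607.

\bibitem{kech} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{kirk} W. A. Kirk, \emph{A fixed point theorem for mappings which do not increase distances}, Amer. Math. Monthly \textbf{72} (1965), 1004--1006.

\bibitem{kp} P. Kumam, S. Plubtieng, \emph{The characteristic of noncompact convexity and random fixed point theorem for set-valued operators}, Czechoslovak Math. J. \textbf{57} (2007), 269--279.

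\bibitem{mtgx} X. Mu, Q. Tu, T. Guo, H.-K. Xu, \emph{Common fixed point theorems for a commutative family of nonexpansive mappings in complete random normed modules}, arXiv:2408.11694.

\bibitem{oai} OpenAI, \emph{Fixed points of nonexpansive maps in reflexive Banach spaces}, preprint (2026), github.com/openai/math.

\bibitem{ty} K.-K. Tan, X.-Z. Yuan, \emph{On deterministic and random fixed points}, Proc. Amer. Math. Soc. \textbf{119} (1993), 849--856.

\bibitem{xu1} H.-K. Xu, \emph{Some random fixed point theorems for condensing and nonexpansive operators}, Proc. Amer. Math. Soc. \textbf{110} (1990), 395--400.

\bibitem{xu2} H.-K. Xu, \emph{A random fixed point theorem for multivalued nonexpansive operators in uniformly convex Banach spaces}, Proc. Amer. Math. Soc. \textbf{117} (1993), 1089--1092.

\bibitem{c0} \emph{A renorming of $c_0$ with the fixed point property}, preprint (2026), arXiv:2612.25339.

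\end{thebibliography}

\end{document}
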